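\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[final]{hyperref}
\usepackage[a4paper, centering]{geometry}
\newtheorem{teor}{Theorem}[section]
\newtheorem{prop}[teor]{Proposition}
\newtheorem{lemma}[teor]{Lemma}
\theoremstyle{definition}
\newtheorem{dhef}[teor]{Definition}
\theoremstyle{remark}
\newtheorem{rk}[teor]{Remark}
\newtheorem{ehse}[teor]{Example}

\def\R{\mathbb{R}}
\def\Leb{\mathcal{L}}
\def\Haus{\mathcal{H}}
\def\clo{\overline{\Omega}}
\def\uo{u_{\phi}}
\def\uf{u_f}
\def\vf{v_f}
\def\gaf{\Gamma_f}
\def\gaph{\Gamma_{\phi}}
\def\pscal#1#2{\langle#1,\,#2\rangle}
\def\oray#1{{]\!]#1[\![}}
\def\cray#1{{[\![#1]\!]}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[A short proof for a BVP in granular matter theory]
{A short proof of existence and uniqueness \\ for a boundary value problem \\ in granular matter theory}
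\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Monge--Kantorovich system, transport density, sandpiles}
\subjclass[2020]{Primary 35A02, Secondary 49Q22}

\begin{abstract}
We give an elementary proof of the existence and uniqueness theorem of Crasta and Malusa for the anisotropic Monge--Kantorovich system of a sandpile in a container. The transport density is identified by using weighted distances as test functions, with no disintegration along rays. We also correct the criterion for uniqueness of the profile in non-convex domains.
\end{abstract}

\maketitle

\section{Introduction}

A pile of sand at equilibrium in a container can be described by the height $u$ of the matter at rest and the thickness $v$ of the layer that rolls over it (see \cite{CaCa,HK}). If anisotropy is allowed, these unknowns solve the system
\begin{equation}\label{f:MK}
\begin{cases}
-\dive(v\,D\rho(Du))=f & \text{in }\Omega,\\
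\rho(Du)\le 1,\quad v\ge 0,\quad (1-\rho(Du))\,v=0 & \text{in }\Omega,\\
u\le\phi & \text{on }\partial\Omega,\\
u=\phi & \text{on }\gaf.
\end{cases}
\end{equation}
Here $\Omega\subset\R^n$ is the bottom of the container, $\phi$ is the height of its wall, $f\ge0$ is the source, and $\rho$ is the gauge of a convex body. The set $\gaf\subseteq\partial\Omega$, where the sand is discharged, is determined by these data.

The case $\phi=0$ was studied in \cite{CaCa,CCCG}, and tables with walls in \cite{CFV}. The general problem was treated by Crasta and Malusa \cite{CM}. Under two geometric assumptions, (H5) and (H6) below, they proved that solutions exist, that they all have the same $v$-component $\vf$, and that the $u$-components are the admissible profiles lying between two explicit functions $\uf\le\uo$. Their proof rests on the work of Bianchini \cite{Bi}: the divergence of the field of ray directions is a measure, the Lebesgue measure disintegrates along the rays, and every weak solution satisfies an ODE on almost every ray.

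For the Euclidean norm there is a second approach, through optimal transport. It uses duality, the representation of optimal flows by transport plans \cite{BoBu}, and the uniqueness and absolute continuity of the transport density \cite{Am,FM,Sa}. This is the approach of De Pascale and Jimenez \cite{DPJ} to growing piles in convex containers; see also \cite{Dw} for transport with boundary costs. The recent paper \cite{CM2}, again in the convex isotropic case, relies on \cite{DPJ} for the evolution and on \cite{CM} for the equilibria.

We shall prove the theorem of \cite{CM} without either theory. Apart from elementary facts on lengths of curves, the tools are the theorems of Rademacher, Fubini and Radon--Nikodym. The main point is uniqueness. For a continuous weight $g\ge0$, the integral of $g$ along the ray from the boundary to $x$ would be the natural test function, but it need not be continuous. We approximate it from below by Lipschitz functions whose derivative along the rays is at most $g$. This one-sided bound gives $v\ge\vf$ for every solution. The same construction, with the curves running towards the boundary, shows that $v-\vf$ vanishes.

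Several ingredients come from earlier work. Formula \eqref{f:vf} for $\vf$ is the usual definition of the transport density \cite{Am,BoBu}. We prove its absolute continuity by a local version of Santambrogio's argument with finitely many targets \cite{Sa}. Our test functions are, in essence, difference quotients of a distance with respect to the metric. The link between such variations and traffic intensities is known from congested transport \cite{BCPS,CJS}, although we have not seen it used for the present purpose. The reduction to $u=\uo$ in Proposition~\ref{p:red} follows \cite{CM}.

One further assertion of \cite{CM} needs a correction. It is stated there that the profile is unique if and only if the closure of $\spt f$ contains the final points of all rays. We prove the ``if'' part in general and the ``only if'' part in convex domains. Under (H1)--(H6) alone the latter is false, and we replace it by an exact criterion. All references to \cite{CM} are to the arXiv version of October 2012.

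Section~\ref{s:prel} fixes the notation, and Section~\ref{s:problem} contains the assumptions and the statement. Existence is proved in Section~\ref{s:exi} and uniqueness in Section~\ref{s:uni}. The counterexample is in Section~\ref{s:ex}.

\section{Notation and preliminaries}\label{s:prel}

\textsl{General notation.}
We write $\cray{x,y}$ and $\oray{x,y}$ for the closed and the open segment from $x$ to $y$, and $\Leb^n$, $\Haus^1$ for Lebesgue measure and length. Throughout, $\Omega$ is a bounded, connected, open set with Lipschitz boundary, so that $W^{1,\infty}(\Omega)$ is the space of Lipschitz functions on $\clo$. The non-negative integrable functions form the set $L^1_+(\Omega)$. The essential support $\spt f$ is taken relative to $\Omega$, and $\overline{\spt f}$ is its closure in $\R^n$.

\smallskip
\textsl{Convex geometry.}
Let $K\subset\R^n$ be a compact convex set of class $C^1$ with $0$ in its interior, and let $K^0$ be its polar. Their gauges are
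\[
\rho(\xi)=\max_{e\in K^0}\pscal{\xi}{e},\qquad \rho^0(e)=\max_{\xi\in K}\pscal{\xi}{e}.
\]
Both are sublinear, and $\rho^0(e)\ge c\,|e|$ for some $c>0$. For $\xi\ne0$ the function $\rho$ is differentiable at $\xi$, with $D\rho(\xi)\in K^0$ and $\pscal{\xi}{D\rho(\xi)}=\rho(\xi)$. If $\xi\in K$ and $e\in K^0$, then
\begin{equation}\label{f:eq}
\pscal{\xi}{e}\le1,\quad\text{with equality only if }\rho(\xi)=1\text{ and }e=D\rho(\xi).
\end{equation}
Indeed, in the case of equality the non-negative function $\rho-\pscal{\cdot}{e}$ vanishes at $\xi$.

\smallskip
\textsl{Curves.}
A curve is a Lipschitz map $\gamma\colon[0,1]\to\clo$. For $g\in C(\clo)$, $g\ge0$, we set
\[
L_g(\gamma):=\int_0^1 g(\gamma)\,\rho^0(\gamma')\,dt,\qquad L(\gamma):=L_1(\gamma).
\]
Let $\delta(y,x)$ be the infimum of $L$ over the curves from $y$ to $x$. We use four standard facts.
\begin{itemize}
\item[(C1)] There is a constant $C_\Omega$ such that $\delta(y,x)\le C_\Omega|x-y|$ on $\clo\times\clo$.
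\item[(C2)] A sequence of curves of bounded length, parametrized with constant speed, has a uniformly convergent subsequence, along which every $L_g$ is lower semicontinuous. In particular, shortest curves exist.
\item[(C3)] A function $u$ on $\clo$ is Lipschitz with $Du\in K$ a.e.\ if and only if $u(x)-u(y)\le\delta(y,x)$ for all $x,y$. In this case $Du\in K$ at every point of differentiability.
\item[(C4)] If $L(\gamma)=\rho^0(\gamma(1)-\gamma(0))$, then $\gamma$ runs monotonically along a segment.
\end{itemize}
The first is the quasiconvexity of Lipschitz domains. The second follows from Ascoli's theorem and the convexity of $\rho^0$. The inequality in (C3) is obtained by mollification for curves in $\Omega$, and a short arc near $\partial\Omega$ can be moved into $\Omega$ by an arbitrarily small translation. For (C4), choose $\xi\in K$ with $\pscal{\xi}{\gamma(1)-\gamma(0)}=L(\gamma)$. Then $\pscal{\xi}{\gamma'}=\rho^0(\gamma')$ a.e., so that $\gamma'$ is a non-negative multiple of $D\rho(\xi)$ by \eqref{f:eq}.

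\section{Formulation of the problem}\label{s:problem}

We number the assumptions as in \cite{CM}. The first four are:
\begin{itemize}
\item[(H1)] $\Omega\subset\R^n$ is a bounded, connected Lipschitz domain;
\item[(H2)] $K$ and $\rho$ are as in Section~\ref{s:prel};
\item[(H3)] $f\in L^1_+(\Omega)$;
\item[(H4)] $\phi\colon\partial\Omega\to(-\infty,+\infty]$ is lower semicontinuous and finite at some point.
\end{itemize}
The admissible profiles and the Lax--Hopf function are
\begin{gather*}
X:=\{u\in W^{1,\infty}(\Omega):\ Du\in K\text{ a.e.},\ u\le\phi\text{ on }\partial\Omega\},\\
\uo(x):=\min_{y\in\partial\Omega}\{\phi(y)+\delta(y,x)\},\qquad x\in\clo.
\end{gather*}
By (C3), $\uo$ is the largest element of $X$. Let $\Pi(x)$ be the set of points $y$ where the minimum is attained. If $y\in\Pi(x)$, then $\uo(y)\ge\uo(x)-\delta(y,x)=\phi(y)$, so that $\uo(y)=\phi(y)$. From now on we also assume:
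\begin{itemize}
\item[(H5)] $\oray{y,x}\subset\Omega$ whenever $x\in\Omega$ and $y\in\Pi(x)$.
\end{itemize}
We set
\[
\gaph:=\bigcup_{x\in\Omega}\Pi(x),\qquad \gaf:=\bigcup_{x\in\spt f}\Pi(x),\qquad F:=\overline{\gaf}.
\]
(In \cite{CM} the first two sets are defined by means of maximal geodesics. Under (H5) every geodesic ending in $\Omega$ is maximal, so the definitions agree.)

\begin{dhef}\label{d:sol}
A solution of \eqref{f:MK} is a pair $(u,v)\in X\times L^1_+(\Omega)$ such that $u=\phi$ on $\gaf$, $(1-\rho(Du))v=0$ a.e., and
\begin{equation}\label{f:weak}
\int_\Omega v\,\pscal{D\rho(Du)}{D\psi}\,dx=\int_\Omega f\psi\,dx
\qquad\forall\,\psi\in C^\infty_c(\R^n\setminus F).
\end{equation}
\end{dhef}

Identity \eqref{f:weak} then holds for every Lipschitz function $\psi$ on $\clo$ that vanishes on $F$. To see this, extend $\psi$ to a compactly supported Lipschitz function, replace it by $\operatorname{sign}(\psi)(|\psi|-\varepsilon)^+$, and mollify. In both limits the gradients stay bounded and converge a.e.

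The \emph{defect} of a curve is
\[
E(\gamma):=L(\gamma)-\uo(\gamma(1))+\uo(\gamma(0)).
\]
It is non-negative and additive under concatenation. We call $\gamma$ \emph{tight} if $E(\gamma)=0$. By (H5), the segment $\cray{y,x}$ is tight whenever $x\in\Omega$ and $y\in\Pi(x)$.

If $x\in\Omega$ and $\Pi(x)=\{y\}$, we prolong $\cray{y,x}$ beyond $x$ as long as it is tight and has not reached $\partial\Omega$. The resulting closed segment is the \emph{ray} through $x$, and $q(x)$ denotes its final point. If $\Pi(x)$ is not a singleton, we put $q(x):=x$. With $J:=\{q(x):x\in\Omega\}$, the last assumption reads:
\begin{itemize}
\item[(H6)] the closures of $J\cap\partial\Omega$ and of $\gaph$ are disjoint.
\end{itemize}

\begin{rk}
The formula for $q(x)$ in \cite{CM} does not mention the boundary, but open rays are treated there as subsets of $\Omega$ (see \cite[Thm.~4.2(iii)]{CM}). We have made this convention explicit. We shall use (H6) only in the weaker form ``$q(x)\notin F$ for a.e.\ $x$'', which is unaffected by a change of $q$ on a null set.
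\end{rk}

Let $\Omega_0\subseteq\Omega$ be the Borel set, of full measure, where $\uo$ is differentiable.

\begin{lemma}\label{l:rays}
Assume $(H1)$--$(H5)$ and let $x\in\Omega$.
\begin{itemize}
\item[(i)] A tight curve ending at $x$ runs monotonically along a part of $\cray{y,x}$, for some $y\in\Pi(x)$.
\item[(ii)] If $x\in\Omega_0$, then $\rho(D\uo(x))=1$ and $\Pi(x)$ consists of one point,
\[
p(x)=x-\ell(x)\,d(x),\qquad\text{where } d(x):=D\rho(D\uo(x)),\quad \ell(x):=\rho^0(x-p(x)).
\]
\item[(iii)] A tight curve starting at $x$ stays in $\cray{x,q(x)}$ as long as it is in $\Omega$. If it reaches $\partial\Omega$, it first does so at $q(x)$, and it remains in $\partial\Omega$ afterwards.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let the curve start at $z$, and precede it by a shortest curve from some $y\in\Pi(z)$ to $z$. The resulting curve $\gamma$ satisfies $\uo(x)=\phi(y)+L(\gamma)$. Hence $y\in\Pi(x)$ and $L(\gamma)=\delta(y,x)$, which equals $\rho^0(x-y)$ by (H5). Now apply (C4).

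(ii) Let $y\in\Pi(x)$ and $e:=(x-y)/\rho^0(x-y)$. Since $\cray{y,x}$ is tight, $\pscal{D\uo(x)}{e}=1$. By \eqref{f:eq}, $\rho(D\uo(x))=1$ and $e=d(x)$. By (H5), $y$ is the first boundary point on the half-line from $x$ in direction $-d(x)$.

(iii) Let $\gamma$ be the curve, and suppose that $z:=\gamma(t)\in\Omega$. If $z=x$, then $\gamma$ is constant on $[0,t]$. Otherwise take any $y\in\Pi(x)$. By (i), $\cray{y,x}$ followed by $\gamma|_{[0,t]}$ is a segment meeting $\partial\Omega$ only at $y$. This determines $y$, so $\Pi(x)$ is a singleton. In both cases $\gamma([0,t])\subset\Omega\cap\cray{x,q(x)}$. The assertions follow, since $q(x)$ is the only point of $\cray{x,q(x)}$ that can lie on $\partial\Omega$.
\end{proof}

Since $\Pi$ has closed graph, $p$, $\ell$ and $d$ are continuous on $\Omega_0$. Finally, we define
\[
\uf(x):=\sup_{z\in\spt f}\{\uo(z)-\delta(x,z)\},\qquad x\in\clo,
\]
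so that $\uf\equiv-\infty$ when $f=0$.

\begin{teor}\label{t:main}
Assume $(H1)$--$(H6)$. There is a function $\vf\in L^1_+(\Omega)$, given by \eqref{f:vf} below, with the following properties.
\begin{itemize}
\item[(i)] A pair $(u,v)$ solves \eqref{f:MK} if and only if $v=\vf$ a.e., $u\in X$ and $\uf\le u\le\uo$. In particular, $(\uo,\vf)$ is a solution.
\item[(ii)] It is the only solution if and only if $J\cap\Omega\subseteq\spt f$ and from each point of $J\cap\partial\Omega$ there is a tight curve in $\partial\Omega$, possibly constant, that ends in $\overline{\spt f}$.
\item[(iii)] In particular, the inclusion $J\subseteq\overline{\spt f}$ is sufficient for uniqueness. It is also necessary if $\Omega$ is convex or $J\subset\Omega$.
\end{itemize}
\end{teor}

Part (i) contains \cite[Thm.~4.1 and Cor.~5.6(i),(ii)]{CM}. Parts (ii) and (iii) are the corrected form of \cite[Cor.~5.6(iii)]{CM}.

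\section{Existence of solutions}\label{s:exi}

The density is obtained by carrying the mass poured at $x$ straight to $p(x)$.

\begin{teor}\label{t:exi}
Assume $(H1)$--$(H5)$. There is $\vf\in L^1_+(\Omega)$ such that
\begin{equation}\label{f:vf}
\int_\Omega g\,\vf\,dx=\int_\Omega f(x)\int_0^{\ell(x)}g(x-t\,d(x))\,dt\,dx
\end{equation}
for all bounded Borel functions $g$, and $(\uo,\vf)$ solves \eqref{f:MK}.
\end{teor}

The only difficulty is that the measure defined by the right-hand side must not charge null sets.

\begin{lemma}\label{l:null}
If $N\subset\Omega$ is a Borel set with $\Leb^n(N)=0$, then $\Haus^1(N\cap\cray{p(x),x})=0$ for a.e.\ $x\in\Omega$.
\end{lemma}

\begin{proof}
Consider the countably many open convex polytopes $C$ with rational vertices and $\overline C\subset\Omega$. Every compact segment in $\Omega$ lies in one of them. It is therefore enough to fix $C$ and to show that $\Haus^1(N\cap\cray{r(x),x})=0$ for a.e.\ $x\in C\cap\Omega_0$, where $r(x)$ is the point at which $\cray{p(x),x}$ crosses $\partial C$.

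For $y\in\partial C$ and $x\in C$ let $h(y,x):=\uo(y)+\rho^0(x-y)$. Then $h(y,x)\ge\uo(x)$, with equality exactly when $\cray{y,x}$ is tight. By Lemma~\ref{l:rays}(i), if $x\in C\cap\Omega_0$ then $r(x)$ is the only minimizer of $h(\cdot,x)$. Choose a dense sequence $(y_i)$ in $\partial C$. For $x\in C$, let $r_m(x)$ be the point of least index that minimizes $h(\cdot,x)$ among $y_1,\dots,y_m$. By compactness, $r_m\to r$ on $C\cap\Omega_0$.

Fix $s\in(0,1)$ and put $T_m(x):=(1-s)\,r_m(x)+sx$. For $z=T_m(x)$ we have
\[
h(y_i,z)\ge h(y_i,x)-\rho^0(x-z),\qquad\text{with equality if }y_i=r_m(x).
\]
Hence $r_m(z)=r_m(x)$, and $x$ can be recovered from $z$. Thus $T_m$ is injective, and on each of the Borel sets $\{r_m=y_i\}$ it is a homothety of ratio $s$. It follows that
\[
\Leb^n(T_m^{-1}(U))\le s^{-n}\Leb^n(U)\qquad\text{for every open set }U.
\]
By Fatou's lemma the same bound holds for the limit $T(x):=(1-s)\,r(x)+sx$. Taking $U\supset N$ of arbitrarily small measure, we get $\Leb^n(T^{-1}(N))=0$. This holds for every $s$, and Fubini's theorem concludes the proof.
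\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:exi}]
The right-hand side of \eqref{f:vf} defines a finite positive measure on $\Omega$. It is absolutely continuous by Lemma~\ref{l:null}, and we let $\vf$ be its density.

Given $\psi\in C_c^\infty(\R^n\setminus F)$, take $g=\pscal{d}{D\psi}$ on $\Omega_0$ and $g=0$ elsewhere. By Lemma~\ref{l:null}, for a.e.\ $x$ almost every $z\in\oray{p(x),x}$ belongs to $\Omega_0$. For such $z$ we have $p(x)\in\Pi(z)$, hence $d(z)=d(x)$. Therefore
\[
\int_\Omega\vf\,\pscal{d}{D\psi}\,dx=\int_\Omega f(x)\,[\psi(x)-\psi(p(x))]\,dx=\int_\Omega f\psi\,dx,
\]
because $p(x)\in F$ for $x\in\Omega_0\cap\spt f$. We already know that $\uo=\phi$ on $\gaf$ and that $\rho(D\uo)=1$ a.e.
\end{proof}

\begin{rk}
The choice $g=\operatorname{sign}(v_{f_1}-v_{f_2})$ in \eqref{f:vf} gives the stability estimate $\|v_{f_1}-v_{f_2}\|_{L^1}\le(\sup\ell)\,\|f_1-f_2\|_{L^1}$.
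\end{rk}

\section{Uniqueness of the solutions}\label{s:uni}

We first construct the test functions. Suppose that $F\neq\emptyset$. For $g\in C(\clo)$, $g\ge0$, and $x\in\clo$, define
\begin{align*}
G^-(x)&:=\inf\{L_g(\gamma):\ \gamma\text{ is a tight curve from a point of $F$ to $x$}\},\\
G^+(x)&:=\inf\{L_g(\gamma):\ \gamma\text{ is a tight curve from $x$ to a point of $F$}\},
\end{align*}
with $\inf\emptyset=+\infty$.

\begin{lemma}\label{l:test}
There are Lipschitz functions $\psi_k^\pm\ge0$ on $\clo$, vanishing on $F$, such that $\psi_k^\pm\uparrow G^\pm$ pointwise and
\[
\pscal{d}{D\psi_k^-}\le g,\qquad \pscal{d}{D\psi_k^+}\ge-g\qquad\text{a.e.\ in }\Omega.
\]
\end{lemma}

\begin{proof}
Let $\psi_k^-(x)$ be the infimum of the cost $L_g+kE$ over \emph{all} curves from $F$ to $x$. Let $\psi_k^+(x)$ be its infimum over all curves from $x$ to $F$. These functions are non-negative, vanish on $F$, increase with $k$, and satisfy $\psi_k^\pm\le G^\pm$. They are Lipschitz, since by (C1) any $x$ can be joined to any $x'$ at a cost bounded by a constant times $|x-x'|$.

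If $x\in\Omega_0$ and $0<t<\ell(x)$, the segment from $x_t:=x-t\,d(x)$ to $x$ is tight, so its cost is $t\,g(x)+o(t)$. Attaching it to a competitor gives
\[
\psi_k^-(x)\le\psi_k^-(x_t)+t\,g(x)+o(t),\qquad
\psi_k^+(x_t)\le\psi_k^+(x)+t\,g(x)+o(t).
\]
The two differential inequalities follow at the points of differentiability.

Finally, suppose that $\lambda:=\lim_k\psi_k^\pm(x)$ is finite, and choose competitors $\gamma_k$ with $L_g(\gamma_k)+kE(\gamma_k)\le\lambda+1/k$. Then $E(\gamma_k)\to0$, so the lengths are bounded. By (C2), a subsequence converges to a tight curve $\gamma$ with $L_g(\gamma)\le\lambda$. Since $F$ is closed, $\gamma$ is a competitor for $G^\pm(x)$. Hence $G^\pm(x)\le\lambda$.
\end{proof}

\begin{teor}\label{t:uni}
Assume $(H1)$--$(H5)$, and let $(\uo,v)$ solve \eqref{f:MK}. Then $v\ge\vf$ a.e., and $v(x)=\vf(x)$ for a.e.\ $x$ such that $q(x)\notin F$. In particular, $v=\vf$ a.e.\ if $(H6)$ holds.
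\end{teor}

\begin{proof}
If $F=\emptyset$, then $f=0$, and the test function $\uo$ gives $\int_\Omega v\,dx=0$. So let $F\ne\emptyset$.

For $x\in\Omega_0\cap\spt f$, Lemma~\ref{l:rays} shows that the only tight curve from $F$ to $x$, up to parametrization, is $\cray{p(x),x}$. Thus $G^-(x)$ is the inner integral in \eqref{f:vf}. By monotone convergence,
\[
\int_\Omega g\,\vf\,dx=\lim_k\int_\Omega f\psi_k^-\,dx
=\lim_k\int_\Omega v\,\pscal{d}{D\psi_k^-}\,dx\le\int_\Omega g\,v\,dx.
\]
Since the continuous function $g\ge0$ is arbitrary, $w:=v-\vf\ge0$ a.e.

Now $\int_\Omega w\,\pscal{d}{D\psi}\,dx=0$ for every Lipschitz $\psi$ vanishing on $F$. We take $\psi=(\uo-\min\uo)\,\psi_k^+$ and put $M:=\max\uo-\min\uo$. Since $\pscal{d}{D\uo}=1$ a.e., we obtain
\[
\int_\Omega w\,\psi_k^+\,dx=-\int_\Omega w\,(\uo-\min\uo)\,\pscal{d}{D\psi_k^+}\,dx\le M\int_\Omega w\,g\,dx.
\]
Let $k\to\infty$, and choose $g=g_j:=(1-j\dist(\cdot,\partial\Omega))^+$. The corresponding functions $G_j^+$ satisfy
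\[
\int_\Omega w\,G_j^+\,dx\le M\int_\Omega w\,g_j\,dx\longrightarrow0\qquad\text{as }j\to\infty.
\]
Hence $w=0$ a.e.\ on the set $\{\inf_jG_j^+>0\}$. By Lemma~\ref{l:rays}(iii), any tight curve from $x\in\Omega$ to $F$ ends with an arc in $\partial\Omega$ that goes from $q(x)$ to $F$. On this arc $g_j=1$, so
\[
G_j^+(x)\ge c\,\dist(q(x),F)\qquad\text{for every }j.
\]
This proves the second assertion. The last one follows because (H6) implies $J\cap F=\emptyset$.
\end{proof}

It remains to pass from $\uo$ to an arbitrary profile. We argue as in \cite[Thm.~5.1]{CM}.

\begin{prop}\label{p:red}
Assume $(H1)$--$(H5)$. A pair $(u,v)$ solves \eqref{f:MK} if and only if $(\uo,v)$ solves \eqref{f:MK}, $u\in X$, and $u=\uo$ on $\spt f$.
\end{prop}

\begin{proof}
Let $(u,v)$ be a solution. The function $\uo-u\ge0$ vanishes on $\gaf$, hence on $F$. Using it in \eqref{f:weak}, we get
\[
0\le\int_\Omega f\,(\uo-u)\,dx=\int_\Omega v\,\bigl(\pscal{D\rho(Du)}{D\uo}-1\bigr)\,dx\le0.
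\]
Thus $u=\uo$ on $\spt f$ and, by \eqref{f:eq}, $D\rho(Du)=d$ a.e.\ on $\{v>0\}$. So $(\uo,v)$ is a solution.

Conversely, let the three conditions hold. If $x\in\spt f$ and $y\in\Pi(x)$, then
\[
\phi(y)\ge u(y)\ge u(x)-\delta(y,x)=\uo(x)-\delta(y,x)=\phi(y).
\]
Hence $u=\phi$ on $\gaf$, and $\uo-u$ is again a test function. The equation for $(\uo,v)$ gives
\[
\int_\Omega v\,\bigl(1-\pscal{d}{Du}\bigr)\,dx=\int_\Omega f\,(\uo-u)\,dx=0.
\]
By \eqref{f:eq}, $\rho(Du)=1$ and $D\rho(Du)=d$ a.e.\ on $\{v>0\}$. So $(u,v)$ is a solution.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
(i) Let $u\in X$, so that $u\le\uo$. If $u=\uo$ on $\spt f$, then $u\ge\uf$ by (C3). The converse holds because $\uf\ge\uo$ on $\spt f$. Now combine Proposition~\ref{p:red} with Theorems~\ref{t:exi} and~\ref{t:uni}.

(ii) If $f=0$, the stated condition fails and $(\uo-1,0)$ is a second solution. Otherwise (C3) shows that $\uf\le\uo$ and $\uf\in X$. By (i), uniqueness then means that $\uf=\uo$ on $\clo$.

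The supremum defining $\uf$ is attained on $\overline{\spt f}$. Therefore $\uf(x)=\uo(x)$ if and only if some tight curve goes from $x$ to $\overline{\spt f}$. Since $\cray{x,q(x)}$ is tight, uniqueness is equivalent to the existence of such a curve from every point of $J$.

Let $\gamma$ be a tight curve starting at $q(x)$, and apply Lemma~\ref{l:rays}(iii) to $\cray{x,q(x)}$ followed by $\gamma$. If $q(x)\in\partial\Omega$, then $\gamma$ lies in $\partial\Omega$. If $q(x)\in\Omega$, then $\gamma$ stays in $\cray{x,q(x)}$. It is then constant, because $q(x)$ is the only maximum point of $\uo$ on this segment. This proves (ii).

(iii) Only the convex case needs a proof. There $\delta(y,x)=\rho^0(x-y)$, so all tight curves are segments by (C4). A segment in $\clo$ that starts in $\Omega$ can meet $\partial\Omega$ only at its endpoint. Hence the curves in (ii) are constant.
\end{proof}

\section{An example}\label{s:ex}

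We show that (H1)--(H6) and uniqueness do not imply $J\subseteq\overline{\spt f}$.

\begin{ehse}
Let $n=2$, $\rho(\xi)=|\xi|$ and $z=(1,0)$. Let $\Omega$ be the interior of $S_1\cup S_2$, where
\begin{align*}
S_1&:=\{z+r(\cos\theta,\sin\theta):\ 0\le r\le2,\ 3\pi/4\le\theta\le\pi\},\\
S_2&:=\{r(\cos\theta,\sin\theta):\ 0\le r\le1,\ \pi\le\theta\le3\pi/2\}.
\end{align*}
Put $\phi=0$ on the union $\Sigma$ of the two closed circular arcs of $\partial\Omega$, and $\phi=+\infty$ elsewhere. Then
\[
\uo(x)=2-|x-z|\quad\text{on }S_1,\qquad \uo(x)=1-|x|\quad\text{on }S_2.
\]
Indeed, the function on the right belongs to $X$, and its value at $x$ is the length of the radial segment from $\Sigma$ to $x$.

This function is of class $C^1$ in $\Omega$, and by \eqref{f:eq} tight curves in $\Omega$ follow its gradient. Tracing them backwards, we find that $\Pi(x)$ is the radial projection of $x$ on $\Sigma$, so (H5) holds. Moreover $J=\{0,z\}$ and $\overline{\gaph}=\Sigma$, so (H6) holds.

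Let $f$ be the characteristic function of $\{x\in\Omega:|x-z|<1/2\}$. Then $z\in\overline{\spt f}$, and the boundary segment $\cray{0,z}$ is tight. By Theorem~\ref{t:main}(ii) the solution is unique, although $0\in J\setminus\overline{\spt f}$.
\end{ehse}

\begin{rk}
The proof of necessity in \cite[Thm.~5.5]{CM} uses the formula
\[
\uo(x)=\min_{y\in\partial\Omega}\{\phi(y)+\rho^0(x-y)\},\qquad x\in\clo,
\]
which is stated there as a consequence of (H5). It fails in the example, where $\uo(z)=2$ and $\dist(z,\Sigma)\le\sqrt2$, and we have not used it. When it does hold, all tight curves are segments by (C4). The criterion in Theorem~\ref{t:main}(ii) then says that every ray, prolonged in $\clo$ as long as it is tight, ends in $\overline{\spt f}$. This recovers the statement of \cite{CM} in that case.
\end{rk}

\end{document}
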